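\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{\bf\large A Short Proof That the Optimal Refund Mechanism Is Deterministic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller designs a price and a possibly stochastic return policy for a buyer who can learn his valuation through costly Poisson experimentation. \citet{lyu2024} showed that the optimal mechanism is deterministic: it either deters learning with a non-refundable price or offers free returns. This paper gives a short, self-contained proof. We bound the revenue of an arbitrary mechanism directly, using one first-order condition of the buyer, the inequality $\log u\le u-1$, and the Cauchy--Schwarz inequality. The argument covers all prior beliefs at once and applies to any finite menu of lotteries. We also recover Lyu's description of the priors at which each of the two mechanisms is optimal.
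\end{abstract}

\section{Introduction}

Many products are sold either as final-sale items or with a money-back guarantee. A seller could do something in between. When a customer asks to return a product, she could refund part of the price and hold a lottery to decide whether he may keep it. Such a \emph{stochastic return policy} has some appeal when the customer learns about the product gradually: it persuades him to stop testing sooner, and the seller can charge him for the effort saved.

\citet{lyu2024} studies this instrument in a model where the buyer pays a flow cost to wait for conclusive good news. At some fixed prices a stochastic policy is indeed best. Lyu's main theorem says that the advantage disappears once the seller also chooses the price. She then uses either \emph{learning deterrence}, a non-refundable price at which the buyer just forgoes learning, or \emph{free returns} at a higher price.

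Our contribution is a simpler proof of this result (Theorem \ref{thm:main}). Take any mechanism under which the buyer learns, and consider the revenue collected after good news. If this revenue is large, the Cauchy--Schwarz inequality shows that the best free-return mechanism earns at least as much in total. If it is small, then total revenue is so low that the buyer would pay more up front without learning at all. Each case takes a few lines of algebra.

The proof yields explicit formulas for the revenues of the two mechanisms. Comparing them gives Lyu's second theorem, that free returns are optimal on an interval of priors which shrinks as learning becomes more costly (Theorem \ref{thm:prior}). This comparison plays no part in the proof of Theorem \ref{thm:main}.

\textbf{Related literature.} The model and both theorems are due to \citet{lyu2024}; an earlier version is \citet{lyu2022}. We know of no proof other than Lyu's. That proof solves the buyer's Bellman equation, building on \citet{krc2005}, shows that participation binds, and characterizes the implementable mechanisms by smooth pasting. It then finds the best stopping belief at each price by concavification \citep{kg2011}, with cases depending on the price and the prior. Finally, it differentiates this belief implicitly and compares two elasticities to show that revenue is quasi-convex in the price. Our proof needs neither the buyer's value function nor the solution of the fixed-price problem, and it never differentiates the seller's objective.

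Several ingredients do have counterparts in \citet{lyu2024}. Appendix B there computes the buyer's ex-ante payoff from a stopping rule, which we take as our starting point. The logarithmic bound in our Lemma \ref{lem:learn} is an inequality version of the transfer formula in Proposition 2 there. The free-return price, and the plan of proving Theorem \ref{thm:prior} from the sign pattern of a derivative, come from the proof of Theorem 2 there. What we add is the two-case revenue bound and, for Theorem \ref{thm:prior}, a log-concavity argument that replaces the inspection of a graph.

More broadly, \citet{rz1983} show that lotteries do not help a seller whose buyer already knows his valuation. That result does not apply when the menu affects what the buyer learns, as it does here and in \citet{mensch2022}. Refunds for a buyer who learns his valuation fully after purchase are studied by \citet{cl2000}, \citet{hk2020} and \citet{alaei2025}. None of the results cited in this section is used in our proofs.

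Section \ref{sec:model} sets out the model and three short lemmas. Section \ref{sec:policy} proves the main theorem, Section \ref{sec:prior} compares the two mechanisms across priors, and Section \ref{sec:discussion} discusses the scope of the argument. Proofs omitted from the text are in the Appendix.

\section{Model}\label{sec:model}

We use the main model of \citet{lyu2024}. A seller (she) has one unit of a product and no costs. A risk-neutral buyer (he) has valuation $v>0$ with probability $\mu_0\in(0,1)$ and valuation $0$ otherwise, and neither party knows which. The buyer can learn privately at flow cost $k>0$. While he does so, good news arrives at rate $\lambda>0$ if his valuation is $v$, and never otherwise. The technology is the same before and after purchase, and there is no discounting.

A refund mechanism consists of a price $t_b\ge0$ and a return policy $(x_r,t_r)\in[0,1]\times[0,t_b]$. A buyer who asks for a return keeps the product with probability $x_r$ and is refunded $t_b-t_r$. The policy $(1,t_b)$ means no returns, $(0,0)$ means free returns, and a policy is stochastic if $0<x_r<1$. The seller commits to a mechanism to maximize expected revenue. The buyer responds optimally, breaking ties in her favor.

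Call a pair $(x,t)$, consisting of a probability of ending up with the product and a net payment $t\ge0$, an \emph{option}. The buyer eventually walks away, asks for a return, or keeps the product, so he ends with an option from the menu
\[
\{(0,0),\ (x_r,t_r),\ (1,t_b)\}.
\]
The date of purchase affects no one's payoff, and all three options stay open if he postpones the purchase. We may therefore suppose that he first learns and then chooses from the menu.

We measure time in units of $1/\lambda$ and money in units of $c:=k/\lambda$, so that $\lambda=k=1$. Let
\[
z_0:=\frac{\mu_0}{1-\mu_0},\qquad a:=v-1 .
\]

\subsection{The buyer's learning plans}

After good news the buyer has nothing left to learn, and he takes an option that maximizes $xv-t$. His behavior is thus described by a \emph{plan}: a deadline $T$, an option $(x_1,p)$ taken if good news arrives before $T$, and an option $(x,t)$ taken at $T$ otherwise. The deadline is finite, since an infinite one has infinite expected cost. A lottery over plans is optimal only if almost every plan in it is optimal, so it suffices to study single plans.

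We record the deadline by the posterior odds $z:=z_0e^{-T}\in(0,z_0]$ at which he stops; $z=z_0$ means no learning. Good news arrives with probability $\mu_0(1-e^{-T})=(z_0-z)/(1+z_0)$. The expected learning time is $1-e^{-T}$ if the valuation is high and $T=\log(z_0/z)$ if it is low. Writing
\[
w:=x_1v-p-1,\qquad h:=xv-t,
\]
the buyer's payoff $U$ and the seller's revenue $R$ are therefore given by
\begin{align}
(1+z_0)\,U&=(z_0-z)\,w+zh-t-\log(z_0/z),\label{eq:U}\\
(1+z_0)\,R&=(z_0-z)\,p+(1+z)\,t.\label{eq:R}
\end{align}
An optimal plan exists because $U\to-\infty$ as $z\to0$. Note that $p+w\le a$, with equality if and only if $x_1=1$.

\subsection{Two deterministic mechanisms}

A price deters learning if buying at once is as good as every plan that buys only after good news. The highest such price turns out to be
\begin{equation}\label{eq:D}
D:=\min_{0<y\le z_0}\ \frac{z_0+ay+\log(z_0/y)}{1+y}.
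\end{equation}
The fraction is positive, tends to infinity as $y\to0$, and equals $\mu_0v$ at $y=z_0$. Hence the minimum exists and $0<D\le\mu_0v$.

\begin{lem}\label{lem:deter}
With price $D$ and no returns, buying at once is optimal for the buyer. Under any mechanism, if taking $(x,t)$ without learning is optimal, then $t\le D$, with equality only if $x=1$.
\end{lem}

The second mechanism lets the buyer learn. If $z_0a>1$, or equivalently $\mu_0v>1$, define
\begin{equation}\label{eq:F}
t_b^F:=a-\sqrt{a/z_0}>0,\qquad F:=\frac{(\sqrt{z_0a}-1)^2}{1+z_0}.
\end{equation}
Otherwise set $F:=0$.

\begin{lem}\label{lem:free}
If $z_0a>1$, free returns at price $t_b^F$ earn at least $F$.
\end{lem}

\subsection{Mechanisms that induce learning}

A buyer who learns can always ignore the return policy, learn for longer, and walk away if no news comes. This limits what the seller can collect at the deadline.

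\begin{lem}\label{lem:learn}
Under any mechanism, an optimal plan with $z<z_0$ satisfies
\[
zw=1+zh\ge1,\qquad t\le p,\qquad t\le\log(zw).
\]
\end{lem}

\section{Optimal return policies}\label{sec:policy}

We now show that no mechanism improves on the two above.

\begin{thm}[\citealp{lyu2024}, Theorem 1]\label{thm:main}
The seller's maximal revenue is $\max\{D,F\}$. It is attained by price $D$ with no returns if $D\ge F$, and by price $t_b^F$ with free returns if $F\ge D$. Under every optimal mechanism, the buyer either takes $(1,D)$ without learning, or learns and takes $(1,t_b^F)$ after good news and $(0,0)$ otherwise. In particular, if the return policy of an optimal mechanism is used with positive probability, then $x_r\in\{0,1\}$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:deter} and \ref{lem:free}, the stated mechanism earns at least $\max\{D,F\}$. Now take any mechanism and any optimal plan. If $z=z_0$, Lemma \ref{lem:deter} gives $R\le D$, with equality only if the buyer takes $(1,D)$. So let $z<z_0$, and put
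\[
s:=\sqrt{(z_0-z)\,p},\qquad r:=\sqrt{zw}.
\]
By \eqref{eq:R} and Lemma \ref{lem:learn},
\[
(1+z_0)R=s^2+(1+z)t,\qquad r\ge1,\qquad 0\le t\le2\log r\le2(r-1).
\]

\emph{Case 1: $s\ge1+z$.} The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
s+r=\sqrt{z_0-z}\,\sqrt p+\sqrt z\,\sqrt w\le\sqrt{z_0(p+w)}\le\sqrt{z_0a}.
\end{equation}
In particular $z_0a>1$, and
\[
(1+z_0)R\le s^2+2s(r-1)\le(s+r-1)^2\le(\sqrt{z_0a}-1)^2=(1+z_0)F.
\]
Thus $R\le F$. Equality requires $r=1$, so that $h=t=0$ by Lemma \ref{lem:learn} and $(x,t)=(0,0)$. It also requires equality in \eqref{eq:CS}, so that $x_1=1$ and $w/z=a/z_0$. Together with $zw=1$, this gives $p=a-w=t_b^F$.

\emph{Case 2: $s<1+z$.} Now $(1+z_0)R<(1+z)(1+z+t)$, so
\[
R<1+z+t\le1+z_0+\log(z_0w).
\]
Since $t\le p$, we have $R\le p\le a-w$. Hence $1+\log(yw)\le yw\le y(a-R)$ for every $y\in(0,z_0]$, and therefore
\[
R<z_0+y(a-R)+\log(z_0/y).
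\]
Solving for $R$ and taking $y$ to be a minimizer in \eqref{eq:D} gives $R<D$.
\end{proof}

The last sentence of the theorem refers to policies that are used because the seller can always list a lottery that no buyer wants, such as $(1/2,t_b)$.

The proof has a simple reading. The number $r-1$ measures how far the return policy departs from free returns. By \eqref{eq:CS}, each unit of it lowers the ceiling on $s$, the square root of the scaled revenue from good news, by one unit. A unit of $s$ is worth $2s$ at the margin, whereas a unit of $r-1$ brings in at most $2(1+z)$ from returns. The exchange can pay only if $s<1+z$, and in that case the seller is better off preventing learning altogether.

\section{The optimal mechanism across prior beliefs}\label{sec:prior}

It remains to ask which of $D$ and $F$ is larger. In this section we return to the original units of money and assume, as Lyu does, that $4c<v$. Let $\underline\mu<\overline\mu$ be the roots of $\mu(1-\mu)v=c$, and let $I$ be the set of priors at which $F\ge D$.

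\begin{thm}[\citealp{lyu2024}, Theorem 2]\label{thm:prior}
The set $I$ is a closed interval, possibly empty, contained in $(\underline\mu,\overline\mu)$. The following mechanism is optimal:
\begin{enumerate}
\item If $\mu_0\notin[\underline\mu,\overline\mu]$: no returns and price $D=\mu_0v$.
\item If $\mu_0\in[\underline\mu,\overline\mu]\setminus I$: no returns and price $D$, which makes the buyer indifferent between buying at once and learning until his belief falls to $c/(v-D)$.
\item If $\mu_0\in I$: free returns and price $t_b^F=v-c-\sqrt{c(v-c)(1-\mu_0)/\mu_0}$.
\end{enumerate}
There is a number $c^*\in(0,v/4)$ such that $I$ is non-empty if and only if $c\le c^*$. As $c$ decreases to $0$, the interval $I$ increases to $(0,1)$.
\end{thm}

The price in item 2 is the one Lyu denotes by $Q^{-1}(\mu_0)$. A nearly certain buyer gains little from learning, so deterring him requires little or no discount. Cheaper learning increases the discount needed and also makes a sale under free returns more likely. Both effects enlarge $I$.

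\section{Discussion}\label{sec:discussion}

\textbf{Larger menus.} The upper bound in Theorem \ref{thm:main} uses only the two options in the buyer's plan and his freedom to walk away. The theorem therefore holds, with the same proof, for all finite menus of options that contain $(0,0)$. This covers several return options, as well as a purchase option that delivers the product with probability below one. A return window changes nothing either, since the buyer can finish learning before he buys. \citet{lyu2024} discusses these three variants through separate arguments.

\textbf{Scope.} We have worked in the setting of Lyu's two theorems: valuations $0$ and $v$, good news, and equal learning rates before and after purchase. We do not address that paper's results for an exogenous price, or its variants with a positive low valuation, faster post-purchase learning, or bad news.

\section*{Appendix}

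\begin{proof}[\bf Proof of Lemma \ref{lem:deter}]
Compare taking $(x,t)$ at once with the plan that stops at odds $y\in(0,z_0]$, takes $(x,t)$ after good news, and walks away otherwise. By \eqref{eq:U}, the former is weakly better if and only if $z_0h-t\ge(z_0-y)(h-1)-\log(z_0/y)$, that is,
\begin{equation}\label{eq:nolearn}
(1+y)\,t\le z_0+ay+\log(z_0/y)-(1-x)vy.
\end{equation}
Taking $y$ to be a minimizer in \eqref{eq:D} proves the second claim.

With price $D<v$ and no returns, the buyer buys after good news. If he also buys at the deadline, any learning is wasted. If he walks away at the deadline, he does no better than by buying at once, because $(1,D)$ satisfies \eqref{eq:nolearn} for every $y$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:free}]
Since $t_b^F<v$, the buyer takes $(1,t_b^F)$ after good news, so $w=\sqrt{a/z_0}$. If he takes $(0,0)$ at the deadline, then \eqref{eq:U} is uniquely maximized at $z=1/w<z_0$, and
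\[
(1+z_0)R=\bigl(z_0-\sqrt{z_0/a}\bigr)\bigl(a-\sqrt{a/z_0}\bigr)=(1+z_0)F.
\]
Otherwise he pays $t_b^F$ with probability one, which yields more.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:learn}]
Since $0<z<z_0$, the derivative of \eqref{eq:U} in $z$ vanishes, which gives $zw=1+zh$. At the deadline the buyer could walk away, so $zh\ge t\ge0$ and $zw\ge1$. He could also take $(x_1,p)$, so $zh-t\ge z(w+1)-p$, which gives $p-t\ge1+z>0$. Finally, since $0<1/w\le z$, he could stop at odds $1/w$ and walk away there. Comparing the two values of \eqref{eq:U},
\[
z_0w-1-t-\log(z_0/z)\ \ge\ z_0w-1-\log(z_0w),
\]
which is $t\le\log(zw)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:prior}]
We use the normalization $c=1$ until Step 3.

\emph{Step 1: the three forms.} By \eqref{eq:D}, for any price $P$ the difference $P-D$ has the same sign as
\begin{equation}\label{eq:sign}
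P-\min_{0<y\le z_0}\bigl\{z_0+y(a-P)+\log(z_0/y)\bigr\}.
\end{equation}
The minimum is at $y=z_0$ if $z_0(a-P)\le1$, and at $y=1/(a-P)$ if $z_0(a-P)\ge1$. At $P=\mu_0v$, the number $z_0(a-P)-1$ has the sign of $\mu_0(1-\mu_0)v-1$.

If $\mu_0(1-\mu_0)v\le1$, it follows that \eqref{eq:sign} vanishes at $P=\mu_0v$, so $D=\mu_0v$. Since $F<\mu_0v$ by \eqref{eq:F}, we obtain $I\subset(\underline\mu,\overline\mu)$.

If $\mu_0\in[\underline\mu,\overline\mu]$, then $z_0(a-P)\ge1$ for every $P\le\mu_0v$, and \eqref{eq:sign} equals
\begin{equation}\label{eq:sign2}
P-\log(a-P)-1-z_0-\log z_0.
\end{equation}
Taking $P=D$ shows that \eqref{eq:nolearn} binds for $(1,D)$ at odds $y=1/(a-D)$, that is, at belief $1/(v-D)$. Items 1--3 now follow from Theorem \ref{thm:main}.

\emph{Step 2: $I$ is a closed interval.} On $[\underline\mu,\overline\mu]$, let $\Phi$ be the value of \eqref{eq:sign2} at $P=F$. Then $I=\{\Phi\ge0\}$, and $\Phi<0$ at both endpoints. Since $\mu_0v>1$ on this range, we can write
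\[
\mu_0=\sin^2\theta,\qquad 1/v=\sin^2\varphi,\qquad 0<\varphi<\theta<\pi/2.
\]
With $\psi:=\theta-\varphi$, we have
\[
z_0=\tan^2\theta,\qquad F=v\sin^2\psi,\qquad a-F=v(\cos^2\psi-\sin^2\varphi)=v\cos\theta\cos(\theta-2\varphi).
\]
Consequently
\[
\frac{d\Phi}{d\theta}=\frac{v-F}{a-F}\,\frac{dF}{d\theta}-\frac1{\mu_0}\,\frac{dz_0}{d\theta}
=\frac{2\,(g(\theta)-1)}{\sin\theta\cos^3\theta},
\]
where
\[
g(\theta):=v\,\sin\psi\,\cos^3\psi\,\sin\theta\,\cos\theta\cdot\frac{\cos\theta}{\cos(\theta-2\varphi)}.
\]
Sine and cosine are log-concave on $(0,\pi/2)$. The last fraction is also log-concave: its logarithm has second derivative $\sec^2(\theta-2\varphi)-\sec^2\theta$, which is negative because $|\theta-2\varphi|<\theta$. Hence $g$ is log-concave and $\{g>1\}$ is an interval. So $\Phi$ first falls, then rises, then falls, where any of these phases may be absent. As $\Phi$ is continuous and starts below zero, $\{\Phi\ge0\}$ is empty or a closed interval.

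\emph{Step 3: the learning cost.} In the original units,
\[
D=\min_{0<y\le z_0}\frac{vy+c\,\bigl(z_0-y+\log(z_0/y)\bigr)}{1+y},\qquad
F=\Bigl(\sqrt{\mu_0(v-c)}-\sqrt{(1-\mu_0)c}\Bigr)^2,
\]
where the second formula applies for $c<\mu_0v$, and $F=0$ otherwise. As a function of $c>0$, $D$ is non-decreasing and concave, hence continuous, while $F$ is non-increasing and continuous. Thus $I=I(c)$ expands as $c$ falls. As $c\to0$, we have $F\to\mu_0v$ and $\limsup D\le vy$ for every $y\in(0,z_0]$, so $D\to0$. Every prior in $(0,1)$ therefore lies in $I(c)$ for small $c$.

For $c\ge v/4$, every prior satisfies $\mu_0(1-\mu_0)v\le c$, so $I(c)$ is empty by the argument of Step 1. Let $c^*\in(0,v/4]$ be the supremum of the costs at which $I(c)$ is non-empty. The sets $I(c)$ with $c<c^*$ are nested, compact and non-empty, so they have a common point. By continuity in $c$, this point lies in $I(c^*)$. Hence $I(c)$ is non-empty exactly when $c\le c^*$, and $c^*<v/4$.
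\end{proof}

\begin{thebibliography}{9}

\bibitem[Alaei et~al.(2025)]{alaei2025}
Alaei, S., S. Chawla, Z. Huang, A. Makhdoumi, and A. Malekian. 2025. ``Deterministic Refund Mechanisms.'' arXiv:2507.04148.

\bibitem[Courty and Li(2000)]{cl2000}
Courty, P., and H. Li. 2000. ``Sequential Screening.'' \emph{Review of Economic Studies} 67(4): 697--717.

\bibitem[Hinnosaar and Kawai(2020)]{hk2020}
Hinnosaar, T., and K. Kawai. 2020. ``Robust Pricing with Refunds.'' \emph{RAND Journal of Economics} 51(4): 1014--1036.

\bibitem[Kamenica and Gentzkow(2011)]{kg2011}
Kamenica, E., and M. Gentzkow. 2011. ``Bayesian Persuasion.'' \emph{American Economic Review} 101(6): 2590--2615.

\bibitem[Keller et~al.(2005)]{krc2005}
Keller, G., S. Rady, and M. Cripps. 2005. ``Strategic Experimentation with Exponential Bandits.'' \emph{Econometrica} 73(1): 39--68.

\bibitem[Lyu(2022)]{lyu2022}
Lyu, Q. 2022. ``Optimal Refund Mechanism.'' ECONtribute Discussion Paper No.~214.

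\bibitem[Lyu(2024)]{lyu2024}
Lyu, Q. 2024. ``Optimal Refund Mechanism with Consumer Learning.'' arXiv:2404.14927.

\bibitem[Mensch(2022)]{mensch2022}
Mensch, J. 2022. ``Screening Inattentive Buyers.'' \emph{American Economic Review} 112(6): 1949--1984.

\bibitem[Riley and Zeckhauser(1983)]{rz1983}
Riley, J., and R. Zeckhauser. 1983. ``Optimal Selling Strategies: When to Haggle, When to Hold Firm.'' \emph{Quarterly Journal of Economics} 98(2): 267--289.

\end{thebibliography}

\end{document}
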